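\documentclass[pra,aps,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Permanent self-trapping and phase slips without vortices\\
in a three-dimensional bosonic Josephson junction}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Simulations of weakly linked condensates indicate that the phase slips of the self-trapping regime are carried by vortices that cross the junction. We prove that self-trapping does not require them. For a toroidal trap split by a high barrier, with contact and dipolar interactions of fixed strength, the three-dimensional Gross-Pitaevskii equation has exact solutions that stay self-trapped forever with a running phase. They never contain a vortex in a prescribed, arbitrarily large region: each slip takes place in a single instant, through a nodal surface that spans both links. A generic perturbation unfolds this surface into vortex lines, whose trajectories we derive. Their speed is inversely proportional to the amplitude of the perturbation, and its sign decides whether a vortex-antivortex pair moves outwards or inwards.
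\end{abstract}

\maketitle

When the phase difference between two superfluids grows without bound, the order parameter must vanish again and again on every path that joins them. In Anderson's picture these zeros are vortex lines, and each one that cuts the path removes $2\pi$ of phase \cite{Anderson}. Experiments with helium have followed the crossover between such slips and sinusoidal Josephson flow \cite{Hoskinson}.

In Bose-Einstein condensates a running phase appears in the self-trapping (ST) regime, where the interactions sustain a population imbalance between two equal wells \cite{Smerzi,Albiez}. Abad \emph{et al.}\ \cite{Abad2011} simulated this regime in the self-induced junction of a dipolar ring. At each of three slips a vortex and an antivortex crossed the two links, sometimes outwards and sometimes inwards, and each time with a different speed. They expected the connection between ST and vortices to hold in any bosonic junction. Vortex rings were later found in simulations of double wells \cite{Abad2015,Xhani}, and phase slips were linked experimentally to dissipation \cite{Burchianti}. In rotating lattices and supersolids, the vortex positions have been modeled from the on-site phases \cite{Jezek,Alana}.

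A slip through a nodal surface is also conceivable \cite{Alana}, and it is what the two-mode approximation gives. In Ref.~\cite{Abad2015} this was traced to the frozen shape of the modes, since the full three-dimensional simulations showed vortices instead. The rigorous results that we know of do not decide the matter. They justify few-mode dynamics in one dimension, for weak nonlinearity and for long but finite times \cite{Bambusi,Goodman}.

In this work we construct exact running-phase ST solutions of the full three-dimensional equation, valid for all times and with no smallness assumption on the interactions. We show that they slip without vortices. We then obtain the vortex motion as an effect of the deviation from these solutions.

We use units $\hbar=m=\omega_\perp=1$ and write the Gross-Pitaevskii equation as
\begin{equation}
i\partial_t\Psi=\big(H+U[|\Psi|^2]\big)\Psi,\qquad
H=H_{\rm t}+V_{\rm b},\qquad H_{\rm t}=-\tfrac12\nabla^2+V_{\rm t}.
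\label{gp}
\end{equation}
The mean field $U[\rho]$ multiplies the Fourier transform of $\rho$ by $g[1+\epsilon_{dd}(3k_y^2/k^2-1)]$, with $g>0$ and $\epsilon_{dd}\ge0$. This describes contact interactions and dipoles oriented along $y$. The trap is that of Ref.~\cite{Abad2011},
\[
V_{\rm t}=\tfrac12(r_\perp^2+\lambda^2z^2)+V_0\,e^{-2r_\perp^2/\sigma_0^2},\qquad V_0\ge0 .
\]
We assume that $\lambda>0$ is rational, as it is there ($\lambda=11$). The value $V_0=0$ gives an ordinary double well. The links are produced by a thin barrier of height $\beta$,
\[
V_{\rm b}=\beta\,w(x/d)\,w(r/\beta),\qquad d=\beta^{-1/3}.
\]
Here $w$ is smooth and even, equals $1$ on $[0,1]$, and decreases to $0$ on $[1,2]$, beyond which it vanishes. The total potential is symmetric under $x\to-x$. We set $\kappa=\sqrt{2\beta}$, so that $\kappa d=\sqrt2\,\beta^{1/6}$.

Throughout, $\|\cdot\|$ is the $L^2$ norm, and $c,C$ are positive constants independent of $\beta$. The space $\Sigma^k$ is the domain of $H_{\rm t}^{k/2}$. The algebra $A$ consists of the functions with integrable Fourier transform. These are continuous and vanish at infinity, and $\Sigma^2\subset A$. The operator $U$ is bounded on $A$, on the Sobolev spaces, and on $L^p$ for $1<p<\infty$ \cite{Carles}.

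Our starting point is a condensate cut in two by a hard wall. A \emph{split state} is a pair $(\psi_L,\psi_R)$ in $\Sigma^1$, positive for $x<0$ and $x>0$ respectively and zero elsewhere, that solves on each side
\[
(H_{\rm t}+U[\rho]-\mu_j)\psi_j=0,\qquad \rho=\psi_L^2+\psi_R^2,\qquad j=L,R .
\]
Its populations $N_j=\|\psi_j\|^2$ define $N=N_L+N_R$ and the imbalance $Z=(N_L-N_R)/N$. We write $\Omega=\mu_L-\mu_R$. On real pairs that vanish at the wall we define
\[
(L_-a)_j=(H_{\rm t}+U[\rho]-\mu_j)a_j,\qquad
(L_+a)_j=(L_-a)_j+2\psi_j\,U[\psi_La_L+\psi_Ra_R].
\]
The Bogoliubov frequencies are the $\omega>0$ for which $L_+a=\omega b$, $L_-b=\omega a$ has a nonzero solution. We call the state \emph{stable} if $L_+>0$. We call it \emph{nonresonant} if $\Omega>0$ and no integer multiple of $\Omega$ is a Bogoliubov frequency.

Such states are abundant: \emph{if $\epsilon_{dd}<1$, then for every $N$ there is a stable nonresonant split state for all but countably many $Z\in(0,1)$.} Indeed, in this case $U\ge g(1-\epsilon_{dd})>0$. The energy at fixed $N_L,N_R$ is strictly convex in $\rho$ and has a unique positive minimizer. Positivity implies $L_-\ge0$, with kernel spanned by $(\psi_L,0)$ and $(0,\psi_R)$ and a gap $\gamma$ above it. The second term of $L_+$ is nonnegative, and it is positive on this kernel, so $L_+\ge c$. By the implicit function theorem the state is analytic in $(\mu_L,\mu_R)$, and the matrix $\partial N_j/\partial\mu_k=2\langle\psi_j,L_+^{-1}\psi_k\rangle$ is positive definite. The state is therefore analytic in $Z$ at fixed $N$, with $d\Omega/dZ>0$ and $\Omega=0$ at $Z=0$. For a Bogoliubov mode, $a$ is orthogonal to $\ker L_-$, and
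\[
c\|a\|^2\le\langle a,L_+a\rangle=\omega^2\langle a,L_-^{-1}a\rangle\le\omega^2\|a\|^2/\gamma .
\]
Hence, for each $n\ge1$, $n\Omega$ is not a Bogoliubov frequency when $Z$ is small. By the analytic Fredholm theorem it can be one only at isolated values of $Z$, which proves the claim. For $\epsilon_{dd}\ge1$, the same argument applies along any continuous branch of stable split states, at fixed $N$, that starts from a mirror-symmetric one.

Our first result is the following.

\medskip
\noindent\textbf{Theorem 1.} \emph{Let $(\psi_L^*,\psi_R^*)$ be a stable nonresonant split state with chemical potentials $\mu_j^*$. Fix $\eta>0$ and a cube $K=[-R,R]^3$ of any size. For every sufficiently large $\beta$, Eq.~(\ref{gp}) has a solution
\[
\Psi=e^{-i\mu_Lt}\,u(\mathbf r,\theta),\qquad\theta=\Omega t,\qquad\Omega=\mu_L-\mu_R>0,\qquad|\mu_j-\mu_j^*|<\eta,
\]
where $u$ is $2\pi$-periodic in $\theta$ and $u(\mathbf r,-\theta)=\bar u(\mathbf r,\theta)$, with these properties.}

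(a) \emph{At all times $u$ is within $\eta$ of $\psi_L^*+\psi_R^*e^{i\theta}$, both in $L^2$ and uniformly.}

(b) \emph{$\Psi$ has no zeros in $K$ except at the instants $t_k=(2k+1)\pi/\Omega$. At these instants $u$ is real, and its zeros in $K$ form a single regular surface $S$. It is a graph $x=X(y,z)$ over $|y|,|z|\le R$, with $|X|\le C/\kappa$.}

(c) \emph{On $S$ at $t=t_k$, one has $\partial_xu<0$ and $\partial_t\,{\rm Im}\,u<0$.}
\medskip

For small $\eta$, property (a) says that the imbalance stays forever near its initial value, while the phase difference between the wells advances by $2\pi$ in each period. Property (b) excludes vortices from $K$, which may include both links and the central hole. Between slips there are no zeros, and during a slip the phase is constant on every loop that avoids $S$. By (c), the current across $S$,
\[
j_x\simeq-(t-t_k)\,\partial_xu\;\partial_t{\rm Im}\,u ,
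\]
reverses at all points at the same instant. Since $Z(t)$ is even about $t_k$, this instant is exactly a stationary point of the imbalance.

The proof continues two uncoupled oscillations to finite coupling, as is done for breathers in lattices \cite{MacKay,Johansson}. The difficulty in the continuum is that the harmonics $n\Omega$ come close to infinitely many excited levels. We choose $\Omega$ commensurate with the trap, a device familiar from wave equations \cite{Rabinowitz}, and find that only polynomially many levels in $\beta$ remain dangerous. These are detuned by varying a parameter, in the spirit of Refs.~\cite{Craig,Berti}. The resulting small denominators are powers of $\beta$, whereas tunneling is exponentially weak. In what follows $\beta$ is large, and $(\mu_L,\mu_R)$ lies in a neighborhood of $(\mu_L^*,\mu_R^*)$ that is small but independent of $\beta$. By the \emph{joint limit} we mean $\beta\to\infty$, $\mu_j\to\mu_j^*$.

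The first step is to let the two halves penetrate the barrier. Put $W=\beta w(x/d)$ and
\[
\|f\|_\beta^2=\int\big[|\nabla f|^2+(1+r^2+W)|f|^2\big]\,d\mathbf r .
\]
We have the trace inequality $\int_{x=0}|f|^2\le C[d+(\beta d)^{-1}]\|f\|_\beta^2$, whose prefactor tends to zero. Together with Rellich's theorem it gives a compactness property: as $\beta\to\infty$, a sequence bounded in $\|\cdot\|_\beta$ has a subsequence that converges weakly in $\Sigma^1$, and strongly in $L^2$ and $L^4$, to a function that vanishes at $x=0$. On real pairs with $\psi_L=0$ for $x\ge d$ and $\psi_R=0$ for $x\le-d$, consider
\[
G=\sum_j\langle\psi_j,(H_{\rm t}+W-\mu_j)\psi_j\rangle+\tfrac12\langle\rho,U[\rho]\rangle .
\]
Let $\tilde\psi$ be the split state with each half shifted away from the wall by $2d$, so that $W\tilde\psi=0$ and $\tilde\psi\to\psi^*$ in $\Sigma^1$. By compactness and the equation for $\psi^*$, the derivative $G'(\tilde\psi)$ tends to zero in the dual norm in the joint limit. Moreover $G''(\tilde\psi)\ge c\|\cdot\|_\beta^2$. Otherwise a normalized sequence would have a weak limit with $\langle a,L_+a\rangle\le0$, hence $a=0$. The terms containing $\mu_j$ and $U$ would then tend to zero, while the others are bounded below by the normalization, a contradiction.

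The higher derivatives of $G$ are bounded uniformly by the Sobolev inequality. So $G$ is uniformly convex in a ball of fixed radius around $\tilde\psi$ and has a unique minimizer $\psi$ there. This minimizer is analytic in $\mu_j$, its $\mu_j$-derivatives are bounded in $\|\cdot\|_\beta$, and $\|\psi-\tilde\psi\|_\beta\to0$ in the joint limit. The pair $|\psi_j|$ then lies in the same ball and has the same value of $G$, so $\psi_j\ge0$. On its half-space, $\psi_j$ solves
\begin{equation}
(-\tfrac12\nabla^2+W+Q_j)\psi_j=0,\qquad Q_j=V_{\rm t}+U[\rho]-\mu_j .
\label{static}
\end{equation}

We also need uniform pointwise control. Let $f$ be $\psi_j$ or one of its first $\mu$-derivatives. Then $(H_{\rm t}+W)f=h$ with $\|h\|\le C$, because $\Sigma^1\subset L^6$ and $U$ is bounded on $L^3$. The derivatives $\nabla_\parallel=(\partial_y,\partial_z)$ commute with $W$ and respect the boundary condition. Testing with $-\nabla_\parallel^2f$ (through difference quotients) and using $|\nabla V_{\rm t}|\le C(1+r)$, we get $\|\nabla_\parallel f\|_\beta\le C$. Thus
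\[
\int(1+k^2)(1+k_\parallel^2)\,|\hat f|^2\,d\mathbf k\le C .
\]
The inverse of this weight is integrable, and the functions $f$ form a precompact set in $L^2$. By the Cauchy-Schwarz inequality they form a precompact set in $A$. In particular $\psi\to\psi^*$ uniformly in the joint limit, and $|Q_j-V_{\rm t}|\le C$. The maximum principle outside a fixed ball gives $\psi_j\le Ce^{-r}$.

Inside the barrier we compare with a one-dimensional profile. Fix a small $s>0$, and let $p$ solve $p''=2Wp$ on $(-s,d)$ with $p(-s)=1$ and $p(d)=0$. It is convex and decreasing, and
\[
p(x)=P\,\frac{\sinh\kappa(d-x)}{\sinh2\kappa d}\quad(|x|\le d),\qquad e^{-\kappa s}\le P\le1 .
\]
The lower bound on $P$ follows by comparison with $W\equiv\beta$. We have $-p'/p\ge1/2s$ everywhere. For $|x|<d$ this is explicit, and for $x\le-d$ it follows from convexity and $p(0)\le p(x)/2$. For small $s$ the operator in Eq.~(\ref{static}) is positive on the strip $-s<x<d$, so the comparison principle holds there, and $pe^{x}$ is a supersolution. For a large constant $\Lambda$, the function $pe^{-\Lambda x}\cos(\pi y/4R)\cos(\pi z/4R)$ is a subsolution on $|y|,|z|<2R$. Uniform convergence gives $\psi_L\ge c$ on bounded subsets of $x\le-s$. Therefore
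\begin{equation}
c\,p(x)\le\psi_L\le C\,p(x)\qquad(-s\le x\le d),
\label{profile}
\end{equation}
where the upper bound holds for all $y,z$ and the lower one for $|y|,|z|\le3R/2$. The mirror image holds for $\psi_R$.

The second step is to build an approximate periodic solution. We work in the real Hilbert space of functions $v=\sum_nv_n(\mathbf r)e^{in\theta}$ with \emph{real} $v_n$, with norm $\|v\|^2=\sum_n\|v_n\|^2$. This is the condition $v(-\theta)=\bar v(\theta)$. It is preserved by the equation to be solved,
\[
F(u)\equiv\big(-i\Omega\partial_\theta+H-\mu_L+U[|u|^2]\big)u=0 .
\]
Let $\chi_L$ be a smooth function of $x/d$ that equals $1$ for $x\le0.8d$ and $0$ for $x\ge0.9d$, and let $\chi_R(x)=\chi_L(-x)$. We take
\[
u^0=\chi_L\psi_L+\chi_R\psi_R\,e^{i\theta},\qquad\nu=Pe^{-1.7\kappa d}.
\]
By Eq.~(\ref{static}), $F(u^0)$ consists of three kinds of terms.
\begin{itemize}
\item The commutators $[\nabla^2,\chi_j]\psi_j$. For $j=L$, the norm of $\nabla\psi_L$ on $0.8d\le x\le0.9d$ is at most $C/d$ times the norm of $\psi_L$ on $x\ge0.7d$, by Caccioppoli's inequality. There $\psi_L\le C\nu$. The case $j=R$ is symmetric.
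\item The term $U[|u^0|^2-\rho]\,u^0$. Here $|u^0|^2-\rho$ is supported in $|x|\le d$ and is bounded by $C\nu$, by Eq.~(\ref{profile}).
\item The term $(V_{\rm b}-W)u^0$, which is supported in $r\ge\beta$.
\end{itemize}
The region $r\ge\beta$ contributes at most $Ce^{-\beta/2}\ll\nu$ to each norm. Hence
\begin{equation}
\|F(u^0)\|\le\beta^C\nu ,
\label{residual}
\end{equation}
and $F(u^0)$ contains only the harmonics $-1\le n\le2$.

The linearization of $F$ at $u^0$ is the self-adjoint operator
\[
\mathcal L=-i\Omega\partial_\theta+H-\mu_L+\mathcal N,\qquad
\mathcal Nv=U[|u^0|^2]\,v+2u^0\,U[{\rm Re}(\bar u^0v)] .
\]
A prime on $\mathcal L$ or $\mathcal N$ will denote the derivative with respect to $\mu_L$ at fixed $\Omega$, so that $\mathcal L'=-1+\mathcal N'$. Since $|\nabla\chi_j|^2\le CW$, the estimates of the first step also hold for $\chi_jf$. So $u^0$, $U[|u^0|^2]$ and their $\mu$-derivatives stay in a precompact subset of $A$. They are thus uniformly bounded and uniformly small at large $r$. For every $\epsilon>0$ there is then a radius $D$, independent of $\beta$, such that
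\begin{equation}
\|\mathcal Nv\|+\|\mathcal N'v\|\le C\|v\|_{r<D}+\epsilon\|v\| .
\label{local}
\end{equation}

The third step shows that highly excited atoms spend little time in the cloud, uniformly in the barrier height. For real $f\in\Sigma^2$, $|E|\ge1$ and $D\ge10$, we claim that
\begin{equation}
\|f\|_{r<D}^2\le CD^2|E|^{-1/6}\,m^2,\qquad m^2=\|f\|^2+\|(H-E)f\|^2 .
\label{smoothing}
\end{equation}
For $E<0$ this follows from $H\ge0$. For $E>0$, testing with $f$ gives $\|\nabla f\|+\|rf\|\le C\sqrt E\,m$. We use a Morawetz multiplier \cite{Morawetz} with weight $\alpha=(D^2+r^2)^{1/2}$. Integration by parts gives
\[
\big\langle(H-E)f,\;\nabla\alpha\cdot\nabla f+\tfrac12f\nabla^2\alpha\big\rangle
=\int\Big[\tfrac12\nabla f\cdot{\rm Hess}\,\alpha\,\nabla f
-\tfrac18f^2\nabla^4\alpha-\tfrac12f^2\,\nabla\alpha\cdot\nabla(V_{\rm t}+V_{\rm b})\Big].
\]
The barrier is nonincreasing along rays from the origin, so its contribution is nonnegative. The left side, the $\nabla^4\alpha$ term and the $V_{\rm t}$ term are bounded by $C\sqrt E\,m^2$. The Hessian is positive, and it is at least $c/D$ for $r<4D$. Hence $\int_{r<4D}|\nabla f|^2\le CD\sqrt E\,m^2$. Testing now with $\zeta^2f$, where $0\le\zeta\le1$ is supported in $r<4D$, we find
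\[
E\int\zeta^2f^2\le C\big(D\sqrt E+D^2+\sup|\nabla\zeta|^2\big)m^2+\int\zeta^2V_{\rm b}f^2 .
\]
If $E\ge2\beta$, we take $\zeta=1$ on the cube $[-D,D]^3$ and absorb the last term into the left side, which gives Eq.~(\ref{smoothing}). If $E<2\beta$, the barrier lies within $|x|\le\ell=3E^{-1/3}$. We then let $\zeta$ vanish there and equal $1$ on the part of the cube with $|x|\ge2\ell$. The integral of $f^2$ over that part is at most $CD^2E^{-1/3}m^2$. For the remaining slab of the cube,
\[
\int_{|x|<2\ell}f^2\le C\int_{2\ell<|x|<3\ell}f^2+C\ell^2\int_{|x|<3\ell}|\partial_xf|^2\le CD^2E^{-1/6}m^2 .
\]
This proves Eq.~(\ref{smoothing}). The same proof works in two dimensions with $V_{\rm b}=0$.

The fourth step is to show that all nearly resonant levels move in the same direction. There is $c_0>0$ such that
\begin{equation}
\|v\|=1,\quad\|\mathcal Lv\|\le c_0\qquad\Longrightarrow\qquad\langle v,\mathcal L'v\rangle\le-\tfrac12 .
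\label{monotone}
\end{equation}
Suppose not. Then in the joint limit there is a sequence with $\|v\|=1$, $\|\mathcal Lv\|\to0$ and $\langle v,\mathcal N'v\rangle\ge\frac12$. With $E_n=\mu_L-n\Omega$, the sum $\sum_n\|(H-E_n)v_n\|^2$ is bounded. By Eq.~(\ref{smoothing}), the harmonics with large $|n|$ are uniformly small on each ball. For fixed $n$, both $\|v_n\|_{\Sigma^1}$ and $\int V_{\rm b}v_n^2$ are bounded. A subsequence therefore converges weakly, and strongly on each ball, to a limit whose harmonics are in $\Sigma^1$ and vanish at $x=0$.

Write this limit as $(a_L+ib_L)+e^{i\theta}(a_R+ib_R)$, with the two terms supported in $x<0$ and $x>0$. The real pair $a$ is even in $\theta$ and the real pair $b$ is odd. Testing with functions supported away from the wall, and using Eq.~(\ref{local}), we obtain
\[
\Omega^*\partial_\theta b+L_+a=0,\qquad-\Omega^*\partial_\theta a+L_-b=0 ,
\]
with $\Omega^*$ and $L_\pm$ those of $\psi^*$. The constant harmonic of $a$ vanishes by stability, and $b$ has none. All other harmonics vanish by nonresonance. So the limit is zero. Then Eq.~(\ref{local}) gives $\mathcal N'v\to0$, a contradiction.

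The fifth step selects the chemical potentials. We fix a \emph{rational} $\Omega$ close to $\Omega^*$, and an integer $q$ such that $q\Omega$ and $q\lambda$ are integers. The levels of $H_{\rm t}$ are $e_i+\lambda(l+\frac12)$, where $e_i$ are the levels of its two-dimensional radial part. By the two-dimensional form of Eq.~(\ref{smoothing}), the Gaussian term of $V_{\rm t}$ applied to the normalized eigenfunction of $e_i$ tends to zero as $i\to\infty$. So the distance from $e_i$ to the spectrum of the oscillator, which consists of integers, tends to zero. It follows that the set ${\rm spec}\,H_{\rm t}+\Omega\mathbb Z$ is contained in $\{e_i\}+\lambda/2+\mathbb Z/q$ and has countable closure. We can thus choose an interval $I$ of values of $\mu_L$ near $\mu_L^*$, and a constant $0<c_1\le c_0$, both independent of $\beta$, such that
\begin{equation}
\|(-i\Omega\partial_\theta+H_{\rm t}-\mu_L)v\|\ge2c_1\|v\|\qquad(\mu_L\in I).
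\label{free}
\end{equation}

We now count the spectrum of $\mathcal L$ in $[-c_1,c_1]$. Let $v$ be a unit vector in the corresponding spectral subspace. By Eq.~(\ref{free}), $\|(V_{\rm b}+\mathcal N)v\|\ge c_1$. The barrier is bounded by $\beta$ and supported in $r\le2\beta$, so Eq.~(\ref{local}) gives $\|v\|_{r<2\beta}^2\ge c\beta^{-2}$. By Eq.~(\ref{smoothing}), the harmonics with $|n|>\beta^{25}$ contribute at most $C\beta^{-13/6}$ to this quantity. The other harmonics satisfy $\sum_n\langle v_n,H_{\rm t}v_n\rangle\le C\beta^{25}$, so their part with $H_{\rm t}>\beta^{28}$ has squared norm at most $C\beta^{-3}$. Consequently $v$ has a nonzero projection on the space $|n|\le\beta^{25}$, $H_{\rm t}\le\beta^{28}$. Since $H_{\rm t}$ has at most $CE^3$ levels below $E$, the spectral subspace has dimension at most $J=C\beta^{109}$.

The operator $\mathcal L$ depends on $\mu_L$ through a bounded analytic term. Its isolated eigenvalues therefore form analytic branches with slopes $\langle v,\mathcal L'v\rangle$ \cite{KatoBook}, which are bounded by $C$. We shorten $I$ so that $C|I|\le c_1/2$. A branch that comes within $\Delta\le c_1/4$ of zero then stays in $(-c_1,c_1)$ on all of $I$, and there are at most $J$ such branches. By Eq.~(\ref{monotone}), each is within $\Delta$ of zero on a set of length at most $4\Delta$. Taking $\Delta=|I|/5J$, we find a value $\mu_L\in I$ for which
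\begin{equation}
\|\mathcal L^{-1}\|\le\beta^{110}.
\label{inverse}
\end{equation}

The sixth step solves the nonlinear equation at this $\mu_L$. Following Kato \cite{Kato}, we use time derivatives to gain spatial regularity. Define
\[
\|v\|_{(k)}^2=\sum_n(1+n^2)^k\|v_n\|^2,\qquad
\|v\|_{\mathcal X}^2=\|v\|_{(5)}^2+\sum_n(1+n^2)^4\|v_n\|_{\Sigma^2}^2 .
\]
The operator $\mathcal N$ couples only harmonics whose values of $|n|$ differ by at most $2$. Commuting $\mathcal L$ with the weights $(1+n^2)^{k/2}$, truncated at a level that is then sent to infinity, gives
\[
\|v\|_{(k)}\le\beta^{110}\big(\|\mathcal Lv\|_{(k)}+C\|v\|_{(k-1)}\big).
\]
Iterating from Eq.~(\ref{inverse}) bounds $\|v\|_{(5)}$. The definition of $\mathcal L$ then bounds $\|Hv\|_{(4)}$. Since $\|f\|_{\Sigma^2}\le C(\|Hf\|+\beta\|f\|)$, we arrive at $\|v\|_{\mathcal X}\le\beta^C\|\mathcal Lv\|_{(5)}$. Similarly $\|u^0\|_{\mathcal X}\le C\beta$. For the cubic term,
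\[
\|U[v^1v^2]\,v^3\|_{(5)}\le C\|v^1\|_{\mathcal X}\|v^2\|_{\mathcal X}\|v^3\|_{\mathcal X} .
\]
To see this, distribute up to five $\theta$-derivatives among the factors and estimate in $L^2$ the factor that receives most. The other two receive at most two each, and so they are bounded in $A$ uniformly in $\theta$.

With $u=u^0+\xi$, the equation becomes $\xi=-\mathcal L^{-1}[F(u^0)+\mathcal R(\xi)]$, where $\mathcal R$ collects the terms quadratic and cubic in $\xi$. As $\nu$ is smaller than any negative power of $\beta$, Eq.~(\ref{residual}) makes this map a contraction on a ball of radius $\beta^C\nu$ in $\mathcal X$. Its fixed point is an exact solution, with
\begin{equation}
|\xi|+|\partial_\theta\xi|\le\beta^C\nu,\qquad
|{\rm Im}\,\xi|\le|\sin\theta|\sum_n|n|\sup|\xi_n|\le\beta^C\nu\,|\sin\theta| .
\label{xi}
\end{equation}
Together with the first step this proves (a). The cubic term preserves $\Sigma^{2j}$, which is the domain of $H^j$. The equation $F(u)=0$ thus trades each $\theta$-derivative for two spatial ones, and $u$ and $\partial_\theta u$ are continuous in $\theta$ with values in $\Sigma^6$.

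The last step locates the zeros in $K$. By Eq.~(\ref{profile}), $\psi_L\ge cPe^{-1.5\kappa d}\gg\beta^C\nu$ for $x\le d/2$, and likewise for $\psi_R$ when $x\ge-d/2$. The correction $\xi$ is therefore negligible even at the center of the barrier. For $x\le-d/2$ we have $\psi_L\gg\psi_R+|\xi|$, so $u\ne0$, and the same conclusion holds for $x\ge d/2$. For $|x|\le d/2$, Eq.~(\ref{xi}) gives
\[
{\rm Im}\,u=\psi_R\sin\theta\,[1+o(1)] ,
\]
so a zero requires $\sin\theta=0$. At $\theta=0$ the function $u$ is positive. At $\theta=\pi$ it is real, equals $\psi_L-\psi_R+\xi$, and changes sign between $x=-d/2$ and $x=d/2$. At its zeros $\psi_L/\psi_R\to1$, which by Eq.~(\ref{profile}) forces $|x|\le C/\kappa$. There $\partial_t{\rm Im}\,u=-\Omega\psi_R[1+o(1)]<0$.

It remains to show that $\partial_xu<0$ at these zeros. Take any sequence of zeros $\mathbf r_\beta$ with $\beta\to\infty$, set $\mathbf r=\mathbf r_\beta+\mathbf r'/\kappa$, and divide all functions by $\psi_L(\mathbf r_\beta)$. By Eqs.~(\ref{static}) and (\ref{profile}) and interior elliptic estimates, a subsequence of the rescaled $\psi_L$ converges locally to a solution of $\nabla^2f=f$ on $\mathbb R^3$ with $e^{x'}f$ bounded. This bounded function is annihilated by $\nabla^2-2\partial_{x'}$, whose symbol vanishes only at $\mathbf k=0$. It is therefore a polynomial, hence a constant, and $f=e^{-x'}$. In the same way $\psi_R\to e^{x'}$, so $u(\cdot,\pi)\to-2\sinh x'$. The rescaled Laplacian of $u$ is locally bounded, by $F(u)=0$, Eq.~(\ref{xi}) and the bound on $u$ in $A$. The convergence thus holds in $C^1$, and $\partial_xu<0$ for large $\beta$. Each line parallel to the $x$ axis then contains exactly one zero, which gives (b) and (c) and completes the proof of Theorem 1.

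We now turn to the vortices. Fix $\beta$ and a solution of Theorem 1, and let $\Psi_\delta$ be the solution with initial value $\Psi(0)+\delta f$, where $f\in\Sigma^6$ and $\delta$ is real. Let $e^{-i\mu_Lt}v$ solve Eq.~(\ref{gp}) linearized about $\Psi$, with $v(0)=f$. For each slip define the \emph{delay function}
\begin{equation}
\tau_k(y,z)=-\left.\frac{{\rm Im}\,v}{\partial_t\,{\rm Im}\,u}\right|_{x=X(y,z),\;t=t_k}.
\label{delay}
\end{equation}

\medskip
\noindent\textbf{Theorem 2.} \emph{Over any fixed number of periods and for small $|\delta|$, the zeros of $\Psi_\delta$ in $K$ are exactly the points
\begin{equation}
x=X(y,z)+O(\delta),\qquad t=t_k+\delta\,\tau_k(y,z)+o(\delta),
\label{sheet}
\end{equation}
with remainders in $C^1$. Where $\nabla\tau_k\neq0$ and $\delta\ne0$ is small, they form singly quantized vortex lines. To leading order these follow the level curves of $\tau_k$, with normal velocity in the $(y,z)$ plane
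\begin{equation}
\mathbf v_{\rm p}=\frac{\nabla\tau_k}{\delta\,|\nabla\tau_k|^2}\,[1+o(1)] .
\label{speed}
\end{equation}
For a given $k$, every smooth function occurs as $\tau_k$ for some $f$. The perturbations for which $\tau_k$ is constant form a proper closed subspace.}
\medskip

The proof tracks the common zeros of the real and imaginary parts, as in the theory of wave dislocations \cite{Nye}. The linear flow of $H$ is a continuous group on $\Sigma^6$, and the cubic term is a bounded polynomial on that space. On a finite time interval, $u_\delta=e^{i\mu_Lt}\Psi_\delta$ therefore exists for small $\delta$ and depends smoothly on it, with $\partial_\delta u_\delta=v$ at $\delta=0$. By the equation and Sobolev embedding it is $C^2$ jointly in $(\mathbf r,t,\delta)$. By (b) and continuity, its zeros in $K$ lie close to $S$ and to the times $t_k$.

At $t_k$ the function ${\rm Im}\,u$ vanishes identically, and ${\rm Re}\,u$ is even in $t-t_k$. So on $S$ the Jacobian of $({\rm Re}\,u,{\rm Im}\,u)$ with respect to $(x,t)$ is diagonal, and by (c) its entries are nonzero. The implicit function theorem gives unique $C^2$ solutions $x(y,z,\delta)$ and $t(y,z,\delta)$ of $u_\delta=0$. Differentiating ${\rm Im}\,u_\delta=0$ at $\delta=0$ gives $\partial_\delta t=\tau_k$, which is Eq.~(\ref{sheet}). At fixed time the zeros are a level curve of $t(y,z,\delta)$, and such a curve moves with normal velocity $\nabla t/|\nabla t|^2$. This is Eq.~(\ref{speed}). Where $\nabla t\ne0$, the function ${\rm Im}\,u_\delta$ has a nonzero gradient along the surface ${\rm Re}\,u_\delta=0$, so the phase winds by $\pm2\pi$ around the curve. To realize a given $\tau$, take $v(t_k)=-i\tau(y,z)\,\partial_t{\rm Im}\,u$, smoothly cut off outside $K$, and run the linearized equation back to $t=0$. The last statement follows because $f\mapsto\tau_k$ is continuous and real-linear.

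The processes reported in the simulations all appear in Eq.~(\ref{sheet}). For $\tau_k=y^2$ there are two lines of opposite circulation, parallel to $z$, at
\[
y\simeq\pm\sqrt{(t-t_k)/\delta}\,.
\]
If $\delta>0$, they are created in the central hole and run outwards through the two links. If $\delta<0$, they enter from outside and annihilate in the hole. These are the two processes of Ref.~\cite{Abad2011}, and here they differ only in the sign of the perturbation. The choice $\tau_k=y^2+z^2$ gives the expanding and shrinking rings of Ref.~\cite{Abad2015}. In each case the passage lasts a time proportional to $|\delta|$. Since $v$ need not share the period of $u$, nothing requires the direction or the speed to repeat from one slip to the next.

In conclusion, running-phase self-trapping can last forever in the three-dimensional Gross-Pitaevskii equation, and it can do so without any vortex crossing the junction. The nodal surface of the two-mode approximation is thus realized by exact solutions, and the vortex mechanism is not universal. It is nevertheless generic near these solutions, where the direction and speed of the vortices are set by the excitations that accompany the self-trapped motion.

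Thin optical barriers are in use in junction experiments \cite{Burchianti}. Equation~(\ref{speed}) suggests a test, either there or in simulations: a preparation that excites the cloud less should make the vortex passage faster, while leaving the slip period almost unchanged.

Finally, we indicate the limits of these results. Theorem 1 needs a rational aspect ratio and a high external barrier. It gives no numerical threshold for $\beta$, and it does not assert that the periodic solution is dynamically stable. For $\epsilon_{dd}\ge1$, which includes the interaction strength of Ref.~\cite{Abad2011}, a stable split state has to be assumed. We have not proved that periodic solutions exist in a purely self-induced junction. The derivation of Eqs.~(\ref{delay})--(\ref{speed}), however, does not use the origin of the barrier. It applies locally in any junction, near a sufficiently regular solution that is real at some instant and has $\partial_xu\ne0$ and $\partial_t{\rm Im}\,u\ne0$ on its nodal surface.

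\end{document}
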